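\documentclass[12pt]{article}

\usepackage{amsmath,amsfonts,amssymb}

\newenvironment{demo}{\noindent {\sl Proof}. \ }{\hfill$\square$ \bigskip}

\newtheorem{stheorem}{Theorem}[subsection]
\newtheorem{sprop}[stheorem]{Proposition}
\newtheorem{slemma}[stheorem]{Lemma}

\numberwithin{equation}{section}

\def\half{\frac{1}{2}}
\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\ep{\varepsilon}
\def\omb{\overline \omega}
\def\al{\alpha}
\def\de{\delta}
\def\la{\lambda}
\def\si{\sigma}
\def\cF{\mathcal{F}}
\def\cB{\mathcal{B}}
\def\cN{\mathcal{N}}
\DeclareMathOperator{\Hess}{Hess}

\begin{document}

\title{Backward Stochastic Differential Equations on Manifolds:
a Short Proof of Blache's Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Blache proved existence and uniqueness for backward stochastic differential
equations with a Lipschitz drift on a manifold, in small domains for an
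arbitrary connection and in regular geodesic balls for the Levi-Civita
connection. We give a short proof of the full theorem. One convex function
yields a stability estimate in the supremum norm. With this estimate, solutions
of small oscillation can be glued along a known solution, so that the terminal
value can be moved by steps of a fixed size. No exponential integrability,
pointwise bound on $Z$ or smoothing of the data is needed.
\end{abstract}

\section{Introduction}

\subsection{Setting of the problem}

Let $T$ be a finite horizon, $W$ a Brownian motion in $\R^{d_w}$, and $B^y$ a
diffusion in $\R^d$ driven by $W$. Let $M$ be a manifold with a connection. In a
chart, write $\Gamma(x)(u,u)$ for the vector with components
$\sum_{j,k}\Gamma^i_{jk}(x)u^ju^k$. Given a random point $U$ of $M$, we look for
adapted processes $(X,Z)$ solving the backward stochastic differential equation
(BSDE)
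$$
(M+D)\quad
\left\{
\begin{array}{l}
\displaystyle dX_t = Z_t\,dW_t+\Big(f(B^y_t,X_t,Z_t)
   -\half\sum_{i=1}^{d_w}\Gamma(X_t)(Z_t^{(i)},Z_t^{(i)})\Big)dt,\\
X_T=U,
\end{array}
\right.
$$
where the $Z^{(i)}$ are the columns of the matrix $Z$. The system is quadratic
in $Z$, so the Lipschitz theory does not apply.

For $f=0$ the problem is to find a martingale on $M$ with a prescribed end point.
It was studied by Emery \cite{emery}, Kendall \cite{kend90,kend91}, Picard
\cite{picard}, Darling \cite{darling} and Arnaudon \cite{arnaudon}. Blache
introduced the drift in \cite{blache1}. In \cite{blache2} he proved the theorem
stated below, in which $f$ may depend on $Z$ and the curvature may be positive.
Later general methods for quadratic systems require a Markovian framework (Xing
and \v Zitkovi\'c \cite{xz}) or a small a priori BMO bound (Harter and Richou
\cite{hr}). We know of no other proof of Blache's theorem in its full generality.

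The uniqueness proof of \cite{blache2} uses a submartingale carrying the weight
$\exp(\mu\int(\|Z\|^2+\|Z'\|^2)dt)$. It needs exponential moments, which in a
geodesic ball must be matched with sharp Hessian bounds for a function that is
singular on the diagonal. The existence proof runs through Section 4 of
\cite{blache1}. There one reduces to terminal values which are smooth functions
of a diffusion and to smooth drifts pointing strictly outward, solves an
auxiliary Lipschitz equation, bounds $Z$ pointwise, and then removes the
approximations.

Our proof treats the two cases together, once a suitable convex function is
found. For uniqueness, we add to that function a small multiple of a power of the
\emph{Euclidean} distance of the chart. This term absorbs the dependence of $f$
on $Z$, and the weight becomes $e^{\la t}$. For existence, we cut a known
solution at stopping times into pieces of small oscillation. If the terminal
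value is moved a little, a contraction solves the equation again on each piece.
The stability estimate keeps the error from growing with the number of pieces.

Several ingredients are borrowed. The convex functions of Subsection
\ref{subconvex} are variants of those of Emery \cite[Lemma (4.59)]{emery} and
Kendall \cite{kend91}; the quotient in the second one goes back to J\"ager and
Kaul \cite{jk}. The contraction is that of Tevzadze \cite{tevzadze}, who also
splits the terminal value into small parts for scalar equations. Confinement by a
convex function and passage to the limit in the terminal value are used in
\cite{darling,blache1,blache2}. Deforming the terminal value from a constant is an
idea from the martingale case \cite{picard,arnaudon}. In \cite{arnaudon},
martingales are moreover discretized up to a stopping time which equals the
horizon with high probability; this is the closest precedent of Subsection
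\ref{subglue}.

Section \ref{secprelim} contains all the geometry. Uniqueness is proved in Section
\ref{secuniq} and existence in Section \ref{secexist}. Section \ref{secappl} gives
an extension which comes with the method.

\subsection{Notations and hypothesis}

The filtration $(\cF_t)$ satisfies the usual conditions, and $\E_t$ is the
conditional expectation given $\cF_t$. For existence, as in \cite{blache2},
$(\cF_t)$ is the augmented filtration of $W$. The only property of $B^y$ that we
use is its progressive measurability.

The manifold $M$ is complete Riemannian, of dimension $n\ge1$, with distance $\de$
and norm $|\cdot|_M$. Its connection is smooth and torsion-free, and may be
unrelated to the metric. Geodesics and Hessians refer to this connection, and on
$M\times M$ to the product connection. Euclidean norms in a chart are written
$|\cdot|$. For a matrix, $\|z\|^2=\sum_i|z^{(i)}|^2$, and similarly for $\|z\|_M$.
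We write $F\approx G$ when $G/C\le F\le CG$. The positive constants $C$ and $\al$
may change from line to line; they never depend on the solutions or on their
terminal values.

In the Levi-Civita case, $K\ge0$ is an upper bound for the sectional curvatures. A
closed ball $\cB$ with centre $o$ and radius $\rho$ is \emph{regular} if
$\rho\sqrt K<\pi/2$ and $\cB$ is disjoint from the cut locus of $o$.

The domain is that of \cite{blache2}. An open set $O$, relatively compact in a
chart, is identified with a subset of $\R^n$. Two points $x,x'$ of $\overline O$
are joined in $\overline O$ by a unique geodesic, which depends smoothly on them;
$P_{x,x'}$ is the parallel transport along it. The set $\omega$ is open, nonempty
and relatively compact in $O$, and $\omb=\{\chi\le c\}$ for a smooth function
$\chi$ on $O$ which is convex along these geodesics. Thus $\omb$ is geodesically
convex (see \cite[\S1.3]{blache1}), and in particular connected.

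The drift is subject to three conditions. There are constants $L$, $L_2$ and a
point $x_0\in O$ such that, for all $b,b',z,z'$ and all $x,x'\in O$,
\begin{align}
|P_{x,x'}f(b,x,z)-f(b',x',z')|_M
&\le L\big(|b-b'|+\de(x,x')\big)\big(1+\|z\|_M+\|z'\|_M\big)\nonumber\\
&\quad +L\|P_{x,x'}z-z'\|_M, \label{lip}\\
|f(b,x_0,0)|_M&\le L_2. \label{bound}
\end{align}
The third condition says that $f$ points outward:
$$
(H)\qquad D\chi(x)\cdot f(b,x,z)\ge0\quad\hbox{for all $b,z$ and all }
x\in\partial\omb .
$$

Let $\si\le\tau\le T$ be stopping times. A \emph{solution on $[\si,\tau]$} is a
pair $(X,Z)$ obeying the first line of $(M+D)$ on that interval, with $X$
continuous, adapted and $O$-valued, $Z$ progressively measurable, and
$\E\int_\si^\tau\|Z_t\|^2dt<\infty$. It is called $\omb$-valued if $X$ is.

\subsection{The main result}

The following is Theorem 1.3.1 of \cite{blache2}. Recall that every point of $M$
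lies in some set $O$ as above.

\begin{stheorem}\label{main}
Assume \eqref{lip}, \eqref{bound} and $(H)$, and let $\Hess\chi$ be positive
definite. In each of the two cases below, for every $\cF_T$-measurable $U$ with
values in $\omb$, equation $(M+D)$ has exactly one $\omb$-valued solution on
$[0,T]$.
\begin{itemize}
\item[(i)] The connection is arbitrary and $\omb\subset O_q$. Here $q$ is any
point of $O$, and $O_q\subset O$ is a neighbourhood of $q$ determined by the
connection in the chart; in particular it does not depend on $L$ or $L_2$.
\item[(ii)] The connection is the Levi-Civita connection and $\omb$ is contained
in a regular geodesic ball $\cB$.
\end{itemize}
When $\omb=\cB$, the function $\chi=\de^2(o,\cdot)$ has the required strict
convexity.
\end{stheorem}

Besides basic stochastic calculus, the proof uses only the variation formulas for
length and two classical facts on geodesic balls, stated in Subsection
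\ref{subconvex}.

\section{Preliminary estimates}\label{secprelim}

From now on, $r=|x-x'|$. A tangent vector at $(x,x')$ is written $u=(u_0,u_1)$,
with $|u|^2=|u_0|^2+|u_1|^2$.

\subsection{The equation in coordinates}

Put $f_t(x,z)=f(B^y_t,x,z)$. On the compact set $\overline O$, the Riemannian and
Euclidean norms are equivalent and $\de\approx r$. The matrix $P_{x,x'}$ is smooth
and equals the identity on the diagonal, so it differs from the identity by at most
$Cr$. Apply \eqref{lip} with $b=b'$, first to compare with $(x_0,0)$ and then in
general. With $\mu=1+\|z\|+\|z'\|$, this gives
\begin{equation}\label{estf}
|f_t(x,z)|\le C(1+\|z\|),\qquad
|f_t(x,z)-f_t(x',z')|\le C(\|z-z'\|+\mu r).
\end{equation}
The Christoffel symbols are bounded and Lipschitz on $\overline O$, so
\begin{equation}\label{estgamma}
|\Gamma(x)(u_0,u_0)-\Gamma(x')(u_1,u_1)|\le C(|u|\,|u_0-u_1|+r|u|^2).
\end{equation}
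The equation therefore reads $dX_t=Z_t\,dW_t+g_t(X_t,Z_t)\,dt$, where
\begin{equation}\label{estg}
|g_t(x,z)|\le C(1+\|z\|^2),\qquad
|g_t(x,z)-g_t(x',z')|\le C(\mu\|z-z'\|+\mu^2r).
\end{equation}

For a smooth function $h$ we have $\Hess h(u,u)=D^2h(u,u)-Dh\cdot\Gamma(u,u)$. By
It\^o's formula, the drift of $h(X)$ along a solution, that is, the coefficient of
$dt$, is
\begin{equation}\label{ito}
\half\sum_i\Hess h(X_t)(Z_t^{(i)},Z_t^{(i)})+Dh(X_t)\cdot f_t(X_t,Z_t).
\end{equation}
The same formula holds on $O\times O$ for a pair of solutions.

Finally, let $p\ge2$ be an even integer. Then
$D^2r^p(u,u)\ge pr^{p-2}|u_0-u_1|^2$, and \eqref{estgamma} yields
\begin{align}
\Hess r^p(u,u)
&\ge pr^{p-2}\big(|u_0-u_1|^2-Cr|u|\,|u_0-u_1|-Cr^2|u|^2\big)\nonumber\\
&\ge r^{p-2}|u_0-u_1|^2-C_p\,r^p|u|^2, \label{hessr}
\end{align}
where $C_p>0$ depends only on $p$ and on the Christoffel symbols.

\subsection{A convex function on the product}\label{subconvex}

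This is the only place where the two cases of the theorem are distinguished.

\begin{sprop}\label{propphi}
In case (i), for a suitable $O_q$, and in case (ii), there are an open set $V$ with
$\omb\subset V\subset O$, an even integer $p\ge2$ and a smooth function $\Phi$ on
$V\times V$ such that
\begin{equation}\label{phi}
\Phi\approx r^p\qquad\hbox{and}\qquad \Hess\Phi(u,u)\ge\al\,r^p|u|^2 .
\end{equation}
\end{sprop}

\begin{demo}
{\it Case (i).} Translate the chart so that $q=0$, and set
$$
h=|x|^2+|x'|^2,\qquad a=C_2+2,\qquad \Phi=(1+ah)\,r^2 .
$$
When $h$ is small, $\Hess h(u,u)\ge|u|^2$. Moreover $|Dh\cdot u|\le2\sqrt h\,|u|$
and $|Dr^2\cdot u|\le2r|u_0-u_1|$. The product rule and \eqref{hessr} give
\begin{align*}
\Hess\Phi(u,u)
&\ge|u_0-u_1|^2-8a\sqrt h\,r|u|\,|u_0-u_1|+\big(a-(1+ah)C_2\big)r^2|u|^2\\
&\ge\big(2-aC_2h-16a^2h\big)\,r^2|u|^2 .
\end{align*}
It suffices to take for $V=O_q$ a small Euclidean ball centred at $q$.

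\medskip
{\it Case (ii).} If $K=0$, replace it by a small positive number. Rescale the
metric, which leaves the connection unchanged, so that $K=1$ and $\rho<\pi/2$. The
cut locus being closed, we may increase $\rho$ slightly and assume that $\omb$ lies
in the interior of $\cB$. Let $V$ be an open neighbourhood of $\omb$ whose closure
is contained in $O$ and in the interior of $\cB$. We use two classical facts.
\begin{itemize}
\item[(a)] Two points of $\cB$ are joined by a unique geodesic in $\cB$, which
depends smoothly on them \cite[Theorem 1.7]{kend90}.
\item[(b)] (Hessian comparison, \cite[Chapter 6]{petersen}.) On
$\cB\setminus\{o\}$, the function $\de_o=\de(o,\cdot)$ satisfies
$\Hess\de_o\ge\cot\de_o\,\big(|\cdot|_M^2-(D\de_o)^2\big)$.
\end{itemize}
By (b), $\Hess\de_o^2\ge2\rho\cot\rho\,|\cdot|_M^2$ on $\cB$, which is the last
assertion of Theorem \ref{main}. Also by (b), the smooth positive function
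$\varphi=\cos\de_o$ satisfies
\begin{equation}\label{hesscos}
\Hess\varphi\le-\varphi\,|\cdot|_M^2\quad\hbox{on }\cB.
\end{equation}

Let $\ell(x,x')$ be the length of the geodesic in (a). It is the norm of a smooth
vector vanishing on the diagonal (the initial velocity), and $\ell\ge\de$. Hence
$\ell^2$ is smooth and $\ell\approx r$ on $V\times V$. Moreover $\ell<\pi$.
Otherwise, along a unit speed geodesic in $\cB$, we would have
$0<\varphi(0)+\varphi(\pi)=\int_0^\pi(\varphi''+\varphi)\sin t\,dt$, against
\eqref{hesscos}. With $\eta=\half\cos\rho$, define
$$
\psi=\sin\frac\ell2,\qquad
m=\sqrt{(\varphi(x)-\eta)(\varphi(x')-\eta)},\qquad
\theta=\frac\psi m .
$$
Fix $x\ne x'$. Dots denote derivatives at time $0$ along the geodesic of
$M\times M$ issued from $(x,x')$ with velocity $u$.

We first bound $\ddot\psi$ from below. Parametrize the geodesic from $x$ to $x'$ by
arc length $t\in[0,\ell]$. Let $v_0,v_1\in\R$ be the tangential components of
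$u_0,u_1$, let $w_0,w_1$ be their normal parts, and let $J$ be the normal part of
the variation field. The end points move along geodesics, so the variation formulas
for length give
$$
\dot\ell=v_1-v_0,\qquad
\ddot\ell\ge\int_0^\ell\big(|\nabla_tJ|_M^2-|J|_M^2\big)dt .
$$
For $k(t)=\tan(\ell/2-t)$ we have $k'=-1-k^2$. The integrand is therefore equal to
$|\nabla_tJ-kJ|_M^2+(k|J|_M^2)'$, and we recover the known bound
$\ddot\ell\ge-\tan(\ell/2)(|w_0|_M^2+|w_1|_M^2)$ of \cite{picard}. Since
$\dot\ell^2\le2(v_0^2+v_1^2)$,
\begin{equation}\label{psi2}
\ddot\psi=\half\,\ddot\ell\cos\frac\ell2-\frac14\,\psi\,\dot\ell^2
\ge-\half\,\psi\,|u|_M^2 .
\end{equation}

Next we bound $\ddot m$ from above. We have $\varphi-\eta\ge\eta$ and
$\varphi\ge(1+\eta)(\varphi-\eta)$. From \eqref{hesscos} and the concavity of the
geometric mean,
\begin{equation}\label{m2}
\ddot m\le-\frac{1+\eta}2\,m\,|u|_M^2,\qquad\hbox{and also}\qquad
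|\dot m|\le\frac m\eta\,|u|_M .
\end{equation}
Differentiating $\psi=\theta m$ twice and using \eqref{psi2} and \eqref{m2}, we get
$\ddot\theta\ge\frac\eta2\theta|u|_M^2-\frac2\eta|\dot\theta|\,|u|_M$. Choose an
even integer $p\ge1+4/\eta^3$ and put $\Phi=\theta^p$. Then
$$
\ddot\Phi\ge p\,\theta^{p-2}\Big(\frac\eta2\,\theta^2|u|_M^2
-\frac2\eta\,\theta|\dot\theta|\,|u|_M+(p-1)\dot\theta^2\Big)
\ge\frac{p\eta}4\,\Phi\,|u|_M^2 .
$$
The function $\Phi$ is smooth because $\psi^2$ is a smooth function of $\ell^2$,
and $\Phi\approx r^p$. The inequality extends to the diagonal by continuity.
\end{demo}

\subsection{A Euclidean correction}

Since $f$ depends on $z$, the Hessian must also control $u_0-u_1$.

\begin{slemma}\label{lempsi}
For $\ep>0$ small enough, the function $\Psi=\Phi+\ep r^p$ satisfies
$\Psi\approx r^p$ and, on $\omb\times\omb$,
\begin{align}
\Hess\Psi(u,u)&\ge\al\,r^{p-2}\big(|u_0-u_1|^2+r^2|u|^2\big),\label{hesspsi}\\
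|D\Psi\cdot u|&\le C\,r^{p-1}\big(|u_0-u_1|+r|u|\big).\label{dpsi}
\end{align}
\end{slemma}

\begin{demo}
For \eqref{hesspsi}, add $\ep$ times \eqref{hessr} to \eqref{phi}. For
\eqref{dpsi}, use the variables $(y,x')=(x-x',x')$, in which
$D\Psi\cdot u=\partial_y\Psi\cdot(u_0-u_1)+\partial_{x'}\Psi\cdot u_1$. As
$\Psi\approx|y|^p$, its $y$-derivatives of order less than $p$ vanish on $\{y=0\}$,
and hence so do those of $\partial_{x'}\Psi$. By Taylor's formula,
$|\partial_y\Psi|\le Cr^{p-1}$ and $|\partial_{x'}\Psi|\le Cr^p$ near the diagonal.
Elsewhere these bounds follow from compactness.
\end{demo}

\section{Uniqueness}\label{secuniq}

\subsection{The stability estimate}

\begin{sprop}\label{stab}
There is a constant $C_0$ such that any two $\omb$-valued solutions $(X,Z)$ and
$(X',Z')$ on any interval $[\si,\tau]$ satisfy
\begin{equation}\label{stabinf}
\sup_{\si\le t\le\tau}|X_t-X'_t|\le C_0\,\|X_\tau-X'_\tau\|_{L^\infty}
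\quad\hbox{a.s.}
\end{equation}
and, for every $\ep>0$,
\begin{equation}\label{stabprob}
\P\Big(\sup_{\si\le t\le\tau}|X_t-X'_t|\ge\ep\Big)
\le(C_0/\ep)^p\;\E|X_\tau-X'_\tau|^p .
\end{equation}
\end{sprop}

\begin{demo}
Write $r=|X-X'|$ and $\Lambda=\|Z-Z'\|+r(\|Z\|+\|Z'\|)$. By \eqref{ito}, Lemma
\ref{lempsi} and \eqref{estf}, the drift of $\Psi(X,X')$ is at least
$$
\al\,r^{p-2}\Lambda^2-Cr^{p-1}(\Lambda+r)\ \ge\ -C'r^p\ \ge\ -\la\Psi(X,X')
$$
for a constant $\la\ge0$. So $e^{\la t}\Psi(X_t,X'_t)$ is a local submartingale on
$[\si,\tau]$. Being bounded, it is a submartingale. It is therefore dominated by the
conditional expectation of its final value, and it obeys Doob's maximal inequality.
Since $\Psi\approx r^p$, these two facts give \eqref{stabinf} and \eqref{stabprob}.
\end{demo}

Uniqueness in Theorem \ref{main} follows. If $X_T=X'_T$, then $X=X'$ by
\eqref{stabinf}. The martingale parts then agree, so $Z=Z'$ almost everywhere for
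$dt\otimes d\P$.

\section{Existence}\label{secexist}

The filtration is now Brownian. Let $I=[t_0,t_1]\subset[0,T]$ be a deterministic
interval. A random variable is \emph{attainable on $I$} if it is the value at time
$t_1$ of an $\omb$-valued solution on $I$. There are three steps.
\begin{enumerate}
\item A limit in probability of attainable variables is attainable.
\item The equation can be solved between two close stopping times, provided the
terminal value is close to a point known at the first one.
\item On a short interval, every variable within a fixed uniform distance of an
attainable one is attainable.
\end{enumerate}

\subsection{Passing to the limit}

\begin{slemma}\label{closed}
If the variables $U^k$ are attainable on $I$ and converge to $U$ in probability,
then $U$ is attainable on $I$.
\end{slemma}

\begin{demo}
Let $(X^k,Z^k)$ be the corresponding solutions and $A_k=\int_I\|Z^k_t\|^2dt$. By
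\eqref{ito}, \eqref{estf} and strict convexity, the drift of $\chi(X^k)$ is at
least $\al\|Z^k\|^2-C$. Thus
$$
A_k\le C+C\Big|\int_ID\chi(X^k_t)\,Z^k_t\,dW_t\Big|,\qquad\hbox{whence}\qquad
\E A_k^2\le C+C\,\E A_k<\infty .
$$
As $\E A_k\le(\E A_k^2)^{1/2}$, the sequence $(A_k)$ is bounded in $L^2$.

The variables $S_{kl}=\sup_I|X^k-X^l|$ are uniformly bounded. By \eqref{stabprob}
they tend to $0$ in probability, hence in $L^2$, as $k,l\to\infty$. It\^o's formula
for $|X^k-X^l|^2$ and the first bound in \eqref{estg} give
$$
\E\int_I\|Z^k_t-Z^l_t\|^2dt\le\E S_{kl}^2+C\,\E\big[S_{kl}(1+A_k+A_l)\big]
\longrightarrow0 .
$$
So $X^k$ converges uniformly in probability to a continuous adapted $\omb$-valued
process $X$ with $X_{t_1}=U$, and $Z^k$ converges in $L^2(dt\otimes d\P)$ to some
$Z$. By the second bound in \eqref{estg} and the Cauchy--Schwarz inequality,
$\int_I|g_t(X^k_t,Z^k_t)-g_t(X_t,Z_t)|\,dt$ tends to $0$ in probability. Hence
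$(X,Z)$ is a solution.
\end{demo}

\subsection{Terminal values with small oscillation}

We first show that a solution which stays near $\omb$ and ends in $\omb$ never
leaves $\omb$. This is the only use of $(H)$.

\begin{slemma}\label{confine}
There is $R_0>0$ such that the set $\omb_0$ of points at Euclidean distance at most
$R_0$ from $\omb$ lies in $O$, and every $\omb_0$-valued solution on $[\si,\tau]$
with $X_\tau\in\omb$ is $\omb$-valued.
\end{slemma}

\begin{demo}
On $\partial\omb$ we have $\chi=c$ and $D\chi\ne0$. Indeed, a critical point there
would be a strict local minimum of $\chi$, hence an isolated point of the closure of
the open set $\omega$. Let $x\in\omb_0\setminus\omb$, let $\bar x$ be a nearest
point of $\omb$, and put $s=|x-\bar x|$. The vector $x-\bar x$ is a positive
multiple of the Euclidean gradient of $\chi$ at $\bar x$. If $R_0$ is small,
Taylor's formula therefore gives $s\le C(\chi(x)-c)$. By \eqref{estf} and $(H)$,
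$$
D\chi(x)\cdot f_t(x,z)\ge D\chi(\bar x)\cdot f_t(\bar x,z)-Cs(1+\|z\|)
\ge-Cs(1+\|z\|).
$$
So, whenever $X_t=x\notin\omb$, the drift of $\chi(X)$ is at least
$$
\al\|Z_t\|^2-Cs(1+\|Z_t\|)\ \ge\ -C's\ \ge\ -\la\,(\chi(X_t)-c)
$$
for a constant $\la$. By Tanaka's formula, $e^{\la t}(\chi(X_t)-c)^+$ is a bounded
nonnegative submartingale on $[\si,\tau]$. It vanishes at $\tau$, hence
identically.
\end{demo}

\begin{slemma}\label{local}
There is $R>0$ with the following property. Let $\si\le\tau\le T$ be stopping times
with $\tau-\si\le R^2$. Let $\zeta$ and $\xi$ be $\omb$-valued variables,
measurable for $\cF_\si$ and $\cF_\tau$ respectively, with $|\xi-\zeta|\le R/4$.
Then there is an $\omb$-valued solution on $[\si,\tau]$ with $X_\tau=\xi$.
\end{slemma}

\begin{demo}
Consider the Banach space of pairs $(Y,Z)$ on $[0,T]$, with $Y$ continuous and
adapted and $Z$ progressively measurable, for which the norm
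$$
\cN(Y,Z)=\max\Big(\sup_t\|Y_t\|_{L^\infty},\
\sup_t\Big\|\E_t\int_t^T\|Z_s\|^2ds\Big\|_{L^\infty}^{1/2}\Big)
$$
is finite. For a progressively measurable process $G$, let
$[G]=\sup_t\|\E_t\int_t^T|G_s|ds\|_{L^\infty}$. If $[G]<\infty$ and $\xi_0$ is
bounded and $\cF_T$-measurable, put $Y_t=\E_t(\xi_0-\int_t^TG_sds)$. Martingale
representation provides $Z$ with $dY=Z\,dW+G\,dt$. We have
$|Y|\le\beta:=\|\xi_0\|_{L^\infty}+[G]$. After localization, It\^o's formula for
$|Y|^2$ gives $\E_t\int_t^T\|Z_s\|^2ds\le\beta^2+2\beta[G]\le3\beta^2$. Thus
\begin{equation}\label{linear}
\cN(Y,Z)\le2\big(\|\xi_0\|_{L^\infty}+[G]\big).
\end{equation}

Let $R\le\min(R_0,1)$. To a pair $(Y,Z)$ in the ball $\{\cN\le R\}$, associate the
pair obtained by this construction from
$$
\xi_0=\xi-\zeta,\qquad G_t=\mathbf 1_{\{\si<t\le\tau\}}\,g_t(\zeta+Y_t,Z_t).
$$
The process $G$ is progressively measurable because $\zeta$ is
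$\cF_\si$-measurable. Let $(Y',Z')$ be another pair in the ball, giving $G'$. Since
$\tau-\si\le R^2$,
$$
\big[\mathbf 1_{(\si,\tau]}(1+\|Z\|+\|Z'\|)^2\big]\le9R^2 .
$$
From \eqref{estg} and the conditional Cauchy--Schwarz inequality we deduce
$$
[G]\le CR^2,\qquad [G-G']\le CR\;\cN(Y-Y',Z-Z'),
$$
with $C$ independent of $R$. Choose $R$ so that $CR\le1/4$. By \eqref{linear}, our
map sends the ball into itself and is a contraction.

Let $(Y,Z)$ be its fixed point. As $G$ vanishes after $\tau$, we have
$Y_\tau=\xi-\zeta$. So $(\zeta+Y,Z)$ is an $\omb_0$-valued solution on $[\si,\tau]$
which ends at $\xi$. It is $\omb$-valued by Lemma \ref{confine}.
\end{demo}

\subsection{General terminal values}\label{subglue}

With $R$ from Lemma \ref{local} and $C_0$ from Proposition \ref{stab}, set
$\ep_0=R/(8C_0)$.

\begin{sprop}\label{step}
Let $I=[t_0,t_1]$ have length at most $R^2$, and let $U$ be attainable on $I$. Then
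every $\cF_{t_1}$-measurable $\omb$-valued variable $U'$ with $|U'-U|\le\ep_0$ is
attainable on $I$.
\end{sprop}

\begin{demo}
Let $(X,Z)$ be the solution ending at $U$. Define $\tau_0=t_0$ and
$$
\tau_{k+1}=t_1\wedge\inf\{t\in[\tau_k,t_1]:\ |X_t-X_{\tau_k}|\ge R/8\}.
$$
The paths of $X$ are uniformly continuous, so almost surely $\tau_N=t_1$ for all
large $N$. The variables
$$
U^N=\left\{\begin{array}{ll}
U' & \hbox{on }\{\tau_N=t_1\},\\
U  & \hbox{on }\{\tau_N<t_1\}
\end{array}\right.
$$
therefore converge to $U'$ almost surely. By Lemma \ref{closed}, it is enough to
attain $U^N$ for each fixed $N$.

We construct an $\omb$-valued solution $(X',Z')$ on $[\tau_k,t_1]$ ending at $U^N$,
by downward induction on $k$. For $k=N$, take $(X,Z)$ on the event
$\{\tau_N<t_1\}$, which belongs to $\cF_{\tau_N}$. On its complement the interval is
a single point, and we take $X'_{t_1}=U'$.

Suppose that $(X',Z')$ has been constructed on $[\tau_k,t_1]$, with $k\ge1$. Apply
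\eqref{stabinf} to $X$ and $X'$ on this whole interval. Whatever $k$ and $N$ are, we
obtain $|X'_{\tau_k}-X_{\tau_k}|\le C_0\ep_0=R/8$, and therefore
$$
|X'_{\tau_k}-X_{\tau_{k-1}}|\le R/4 .
$$
Lemma \ref{local}, with $\zeta=X_{\tau_{k-1}}$ and $\xi=X'_{\tau_k}$, extends
$(X',Z')$ to $[\tau_{k-1},t_1]$. After $N$ steps we reach $\tau_0=t_0$.
\end{demo}

\noindent{\sl End of the proof of Theorem \ref{main}}. \
Let $I=[t_0,t_1]$ have length at most $R^2$, and fix $x_*\in\omb$. The constant
$x_*$ is attainable on $I$, by Lemma \ref{local} with $\zeta=\xi=x_*$.

Let $U$ be any $\cF_{t_1}$-measurable $\omb$-valued variable. Since $\omb$ is
compact, $U$ is within $\ep_0$ of such a variable $\tilde U$ taking finitely many
values. Since $\omb$ is connected, $x_*$ is linked to each of these values by a
finite chain in $\omb$ with steps at most $\ep_0$. By repeating points, we give all
the chains the same length. Following the chain which leads to $\tilde U$, we get a
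finite sequence of $\cF_{t_1}$-measurable variables going from $x_*$ to $\tilde U$
and then to $U$, with steps at most $\ep_0$. By Proposition \ref{step}, $U$ is
attainable on $I$.

Finally, divide $[0,T]$ into finitely many intervals of length at most $R^2$. Solve
the equation on each of them, from the last to the first, taking the initial value
on one interval as the terminal value on the preceding one. \hfill$\square$

\section{Applications}\label{secappl}

\subsection{The martingale case}

For $f=0$, conditions \eqref{lip}, \eqref{bound} and $(H)$ are trivial. The
argument above then proves, in a Brownian filtration, the theorem of Kendall
\cite{kend90} on martingales with prescribed terminal value in a regular geodesic
ball.

\subsection{Domains with convex geometry}

Cases (i) and (ii) entered the proof only through \eqref{phi}. Plain convexity is in
fact enough. The next result was obtained in \cite{blache1} for drifts which do not
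depend on $z$.

\begin{stheorem}
Let the connection be arbitrary. Theorem \ref{main} remains true if (i) or (ii) is
replaced by the following assumption: on a neighbourhood of $\omb\times\omb$ there
is a smooth convex function $\Phi_0\approx\de^p$, where $p\ge2$ is even.
\end{stheorem}

\begin{demo}
Put $h=\ep(\chi(x)+\chi(x'))$ and $\Phi=\Phi_0^2e^h$. Along a geodesic of the
product with velocity $u$,
$$
e^{-h}\ddot\Phi=2\Phi_0\ddot\Phi_0+2(\dot\Phi_0+\Phi_0\dot h)^2
+\Phi_0^2(\ddot h-\dot h^2)\ge(\al\ep-C\ep^2)\,\Phi_0^2\,|u|^2
$$
near $\omb\times\omb$. For small $\ep$, this is \eqref{phi} with exponent $2p$. The
rest of the proof is unchanged.
\end{demo}

\end{document}
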